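# Atomic Resonances from a Maximum Principle in Fock Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an $N$-level atom of finite mass whose dipole moment is coupled to the massless radiation field. Ballesteros, Faupin, Fröhlich and Schubnel showed that, at weak coupling, its ground state and resonances exist and are analytic in the total momentum, the coupling constant and the dilatation parameter. We give a short proof. In a weighted supremum norm on Fock space, the norm of the resolvent is controlled by its vacuum component, with no loss in the constant. This reduces the infrared problem to a recursion for one complex number.

## 1. Introduction

The subject of this paper is the fate of the energy levels of a moving atom once it is coupled to photons. Since photons are massless, these levels sit at thresholds of the continuous spectrum, even after complex dilatation, and regular perturbation theory does not apply. Our aim is an elementary proof of the main theorem of Ballesteros, Faupin, Fröhlich and Schubnel [1, Theorem 1.1], including the ground-state assertions, for which [1] refers to [2].

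Two methods have been used to construct such resonances. The first is the spectral renormalization of Bach, Fröhlich and Sigal [3], which underlies [1, 2, 5] and the recent papers [6, 7]. It produces a family of effective Hamiltonians, each described by infinitely many Wick kernels. The second is Pizzo's multiscale analysis, adapted to resonances in [8] and to their analyticity in [9]. It removes an infrared cutoff step by step while following gaps and Riesz projections. For ground-state energies of Nelson models there is also a cluster expansion [10].

The proof below uses no effective Hamiltonians, Wick ordering, infrared cutoff or diagrams. Its tools are the pull-through formula, the Neumann series, and the theorems of Riesz–Thorin and Vitali.

### 1.1. The Model

Let $\mathcal H=\mathbb C^N\otimes\mathcal F$, where $\mathcal F$ is the symmetric Fock space over $L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$. A photon label $k$ consists of a momentum $\vec k$ and a helicity, and $|k|:=|\vec k|$. The field energy and momentum are $H_f$ and $\vec P_f$.

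The internal Hamiltonian $H_{is}$ has eigenvalues $E_1<\dots<E_N$ and orthonormal eigenvectors $\psi_1,\dots,\psi_N$. The dipole moment $\vec d$ is a triple of hermitian matrices. The unit polarization vector $\vec\epsilon(k)$ is real and independent of $|k|$, and the ultraviolet cutoff is $\Lambda(\rho)=e^{-\rho^2/(2\sigma^2)}$.

For $|\Im\theta|<\pi/4$, the dilated fibre Hamiltonian of [1], at total momentum $\vec p$ and coupling constant $\lambda$, is
$$H_\theta(\vec p)=H_{is}+D(H_f,\vec P_f)+W \quad\text{on}\quad \mathcal D=\operatorname{Dom}H_f\cap \operatorname{Dom}\vec P_f^{\,2},$$
where
$$D(r,\vec l\,)=D_\theta(r,\vec l\,)=e^{-\theta}(r-\vec p\cdot\vec l\,)+\tfrac12e^{-2\theta}\,\vec l^{\;2},$$
$$W=i\lambda e^{-2\theta}\int |k|^{1/2}\Lambda(e^{-\theta}|k|)\;\vec\epsilon(k)\cdot\vec d\;\big(a(k)-a^*(k)\big)\,dk .$$
For $\theta=0$ and real $\vec p,\lambda$, this is the self-adjoint operator $H(\vec p)$. The unitary dilatations $\Gamma(t)$, $t\in\mathbb R$, fix $\Omega$ and satisfy $\Gamma(t)H_\theta(\vec p)\Gamma(t)^*=H_{\theta+t}(\vec p)$.

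### 1.2. Main Result

Fix $0<\nu<1$ and $0<\vartheta_0<\pi/4$. Set $S_1=\{|\Im\theta|<\pi/4\}$, and $S_{i_0}=\{\vartheta_0<\Im\theta<\pi/4\}$ for $i_0\ge2$.

**Theorem 1.1.** *There are $\lambda_c,\eta>0$ such that the following holds on*
$$U=\{(\vec p,\lambda)\in\mathbb C^3\times\mathbb C:\ |\Re\vec p\,|<\nu,\ |\Im\vec p\,|<\eta,\ |\lambda|<\lambda_c\}.$$

*a) For real $(\vec p,\lambda)\in U$, the number $E(\vec p)=\inf\operatorname{spec}H(\vec p)$ is a non-degenerate eigenvalue of $H(\vec p)$.*

*b) For each $i_0\in\{1,\dots,N\}$ there are holomorphic maps $z_{i_0}^{(\infty)}:U\to\mathbb C$ and $\Psi_{i_0}:U\times S_{i_0}\to\mathcal H$ with*
$$\ker\big(H_\theta(\vec p)-z^{(\infty)}_{i_0}\big)=\mathbb C\,\Psi_{i_0},\qquad\langle\psi_{i_0}\otimes\Omega,\Psi_{i_0}\rangle=1,\qquad z^{(\infty)}_{i_0}=E_{i_0}+\mathcal O(|\lambda|^2).$$
*In particular, the eigenvalues do not depend on $\theta$. For real $(\vec p,\lambda)$ one has $z_1^{(\infty)}=E(\vec p)$.*

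**Remarks.**

- Any fixed $\vartheta_0$, say $\pi/8$, gives [1, Theorem 1.1].
- Sections 2–5 prove the theorem for $|\Im\theta|<\vartheta_1$, where $\vartheta_1<\pi/4$ is arbitrary and $\lambda_c$ depends on it. The estimates in [1, Appendix B] have the same dependence, through the $L^2$-norm of the dilated cutoff, which diverges as $\Im\theta\to\pi/4$. The theorem is stated there without this restriction, and our Appendix A removes it.

### 1.3. Strategy of Proof

Extracting a photon from a solution of $(H-z)u=\phi$ gives an equation of the same form, with the field energy and momentum shifted. We therefore estimate all shifted resolvents together. In a suitable supremum norm, the bound for $n+1$ photons is never worse than the bound for $n$ photons (Lemma 3.1). Only the vacuum component remains, and it is governed by a scalar function $f$ (Lemma 3.2). A damped Newton iteration drives $f$ to zero, and the two lemmas restore the same resolvent bound after each step.

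Several ingredients are borrowed.

- Pointwise bounds on ground-state wave functions from the pull-through formula go back to Fröhlich [11]; see also [12].
- Fock space is treated as an $L^2$-space of configurations, with weighted pointwise bounds, in the work of Minlos and collaborators on massive bosons [13, 14].
- The function $f$ is a rank-one Feshbach–Schur map, and readjusting $z$ at each step is an idea of [3, 1].
- The proof of non-degeneracy by a photon number bound follows [4].

I have not found Lemma 3.1, or its use to close the induction, in earlier work.

## 2. Parameters and Notations

### 2.1. Parameters and energy denominators

Fix $i_0$ and $\vartheta_1\in(\vartheta_0,\pi/4)$, and put $\Omega_0=\psi_{i_0}\otimes\Omega$. Unless stated otherwise, we assume that
$$(\vec p,\lambda)\in U,\qquad \theta\in S_{i_0}\ \text{ or }\ \bar\theta\in S_{i_0},\qquad|\Re\theta|<\tfrac12,\qquad|\Im\theta|<\vartheta_1 .$$
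This set of parameters is invariant under complex conjugation, and $|e^{-\theta}|<2$ on it. Constants in $\mathcal O(\cdot)$ depend only on $\nu,\vartheta_0,\vartheta_1$ and the model. We shall decrease $\lambda_c$ finitely many times, depending on the same data.

The letter $x=(r,\vec l\,)$ always denotes a point of the cone $\mathcal C=\{|\vec l\,|\le r\}\subset\mathbb R^4$, which is closed under addition.

**Lemma 2.1.** *There are $c\in(0,1]$ and $\eta\in(0,1-\nu)$, independent of $\vartheta_1$, such that for all $x\in\mathcal C$ and $j\neq i_0$,*
$$|D(x)|\ge c\,(r+\vec l^{\;2}),\qquad |E_j-E_{i_0}+D(x)|\ge c\,(1+r+\vec l^{\;2}).\tag{2.1}$$

*Proof.* First let $\vec p$ be real, and put $\vartheta=\Im\theta$. Then $D(x)=e^{-i\vartheta}a+e^{-2i\vartheta}b$ with $a\ge(1-\nu)r/2$ and $b\ge\vec l^{\;2}/6$. Hence $|D(x)|\ge(a+b)/\sqrt2$, and $|\vartheta|\le|\arg D(x)|\le\pi/2$ for $x\ne0$.

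The angle between $D(x)$ and $E_{i_0}-E_j$ is therefore at least $\vartheta_0$. (For $i_0=1$ the latter number is negative.) So their distance is at least $\sin\vartheta_0$ times the larger of their moduli. This proves (2.1) for real $\vec p$.

An imaginary part of $\vec p$ changes $D(x)$ by at most $2\eta r$. For small $\eta$ this is absorbed by halving $c$. ∎

We fix the constants
$$M=4/c,\qquad \kappa=1/(18M),\qquad s_n=(1-\kappa)^n\,c/10\quad(n\ge0).$$
The shifted operators are
$$T[x]=H_{is}+D\big(x+(H_f,\vec P_f)\big),\qquad H[x]=T[x]+W,\qquad R(x,z)=(H[x]-z)^{-1},$$
and $H:=H[0]=H_\theta(\vec p)$.

By (2.1), $T[x]$ is normal on $\mathcal D$. The standard bound $\|a^\#(h)(1+H_f)^{-1/2}\|\le\|(1+|k|^{-1})^{1/2}h\|_2$ gives $\|W(1+H_f)^{-1/2}\|=\mathcal O(|\lambda|)$. Thus $W$ and its formal adjoint are infinitesimally $T[x]$-bounded. It follows that $H[x]$ is closed on $\mathcal D$ and that $H[x]^*$ is the same operator with parameters $(\bar{\vec p},\bar\lambda,\bar\theta)$. The same bound shows that $H[x]\in\mathcal L(\mathcal D,\mathcal H)$ is holomorphic in the parameters.

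### 2.2. Fock vectors as functions

For a configuration $K=(k_1,\dots,k_n)$, put $|K|=\sum_a|k_a|$ and $x_K=\sum_a(|k_a|,\vec k_a)\in\mathcal C$. The empty configuration is $\emptyset$. We factor the coupling function as $w(k)g(k)$, where
$$w(k)=e^{-\theta}|k|^{-1/2}\Lambda(e^{-\theta}|k|),\qquad g(k)=i\lambda e^{-\theta}|k|\;\vec\epsilon(k)\cdot\vec d .$$
We identify a vector in $\mathcal H$ with the symmetric function $u(K)=\sum_ju_j(K)\psi_j$ for which its $n$-photon component is $(n!)^{-1/2}w(k_1)\cdots w(k_n)\,u(K)$. Then
$$\|u\|^2=\sum_{j=1}^N\sum_{n\ge0}\frac1{n!}\int|u_j(K)|^2\prod_{a=1}^n|w(k_a)|^2\,dk_a .$$
Since $w\in L^2$, this exhibits $\mathcal H$ as the $L^2$-space of a *finite* measure on the pairs $(j,K)$, with $K$ unordered.

We write $|u(K)|=\max_j|u_j(K)|$ and denote the essential supremum by $\|u\|_\infty$. The Gaussian decay of $w$ gives $\|(1+H_f)^2u\|=\mathcal O(\|u\|_\infty)$, so $L^\infty\subset\mathcal D$.

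In this representation $T[x]$ multiplies $u_j(K)$ by $E_j+D(x+x_K)$, and
$$(Wu)(K)=\int g(k)\,u(k,K)\,w(k)^2\,dk-\sum_{a}g(k_a)\,u(K\setminus k_a).\tag{2.2}$$
Let $|g(k)|$ be the sum of the moduli of the entries of $g(k)$. Choose $\gamma=\mathrm{const}\cdot|\lambda|$ such that $|g(k)|\le\gamma|k|$ and $\int|g||w|^2dk\le\gamma$. Then
$$|(Wu)(K)|\le\gamma\,(1+|K|)\,\|u\|_\infty.\tag{2.3}$$
We assume throughout that $6M\gamma\le1$, and we set $(a_ku)(K)=u(k,K)$.

**Lemma 2.2 (Pull-through formula).** *Let $u,\phi\in\mathcal D$ and $(H[x]-z)u=\phi$. Then, for almost every $k$, we have $a_ku\in\mathcal D$ and*
$$(H[x+x_k]-z)\,a_ku=a_k\phi+g(k)u.\tag{2.4}$$

*Proof.* As an identity between functions, (2.4) follows by evaluating the equation at $(k,K)$ and using (2.2).

For $v\in\mathcal D$ we have $\int|k||w(k)|^2\|(1+H_f)^{1/2}a_kv\|^2dk\le\|(1+H_f)v\|^2$. So $a_k\phi$, $a_ku$ and $Wa_ku$ lie in $\mathcal H$ for almost every $k$. By (2.4), so does $T[x+x_k]a_ku$, which means that $a_ku\in\mathcal D$. ∎

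For a bounded operator $A$ on $\mathcal H$, define the submultiplicative norm
$$\|A\|_\star=\max\big(\|A\|_{L^\infty\to L^\infty},\ \|A^*\|_{L^\infty\to L^\infty}\big)\in[0,\infty].$$
By duality, the second entry bounds $A$ on $L^1$. The Riesz–Thorin theorem [15, Theorem IX.17] bounds the $L^2$-norm of an operator by the geometric mean of its $L^1$- and $L^\infty$-norms. Hence
$$\|A\|\le\|A\|_\star.\tag{2.5}$$
Conjugating the parameters does not change $|w|$, and so does not change $\|\cdot\|_\infty$. The arguments below for $R(x,z)$ therefore apply equally to $R(x,z)^*$.

## 3. Reduction to the Vacuum

For $s>0$ let
$$m(z,s)=\sup_{x\in\mathcal C}\,(r+s)\,\|R(x,z)\|_\star,$$
with $m(z,s)=\infty$ if some $H[x]-z$ is not invertible. We call $(z,s)$ *regular* if $|z-E_{i_0}|\le c/2$ and $m(z,s)\le2M$. By (2.1), the first condition implies
$$|E_j+D(x)-z|\ge\tfrac c2(1+r)\qquad(j\ne i_0).\tag{3.1}$$

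### 3.1. The maximum principle

**Lemma 3.1.** *If $(z,s)$ is regular, then*
$$\sup_{x,\phi}\,(r+s)\,\|R(x,z)\phi\|_\infty=\sup_{x,\phi}\,(r+s)\,\big|\big(R(x,z)\phi\big)(\emptyset)\big|,$$
*where both suprema run over $x\in\mathcal C$ and $\|\phi\|_\infty\le1$.*

*Proof.* Let $b_n$ denote the left side with $R(x,z)\phi$ restricted to $n$-photon configurations. Take $u=R(x,z)\phi$ with $\|\phi\|_\infty\le1$. By (2.4), $a_ku=R(x+x_k,z)\big(a_k\phi+g(k)u\big)$ for almost every $k$, and
$$\|a_k\phi+g(k)u\|_\infty\le1+\frac{2M\gamma|k|}{r+s}\le\frac{r+|k|+s}{r+s}.$$
For almost every $n$-photon configuration $K$, it follows that
$$|u(k,K)|\le\frac{b_n}{r+|k|+s}\cdot\frac{r+|k|+s}{r+s}=\frac{b_n}{r+s}.$$
Thus $b_{n+1}\le b_n$, and $\sup_nb_n=b_0$. ∎

### 3.2. The vacuum expectation value

**Lemma 3.2.** *Let $(z,s)$ be regular. Then $f(x,z):=\langle\Omega_0,R(x,z)\Omega_0\rangle^{-1}$ is well defined, and the vectors*
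$$\Psi(x,z)=f(x,z)R(x,z)\Omega_0,\qquad\tilde\Psi(x,z)=\overline{f(x,z)}\,R(x,z)^*\Omega_0$$
*satisfy*
$$\|\Psi(x,z)-\Omega_0\|_\infty\le2M\gamma,\qquad\|\tilde\Psi(x,z)-\Omega_0\|_\infty\le2M\gamma.\tag{3.2}$$
*Moreover,*
$$f(0,z)=E_{i_0}-z+\mathcal O(\gamma^2),\tag{3.3}$$
*and, if $(z',s')$ is also regular,*
$$f(x,z')=f(0,z)+z-z'+D(x)+\mathcal O(\gamma^2)\big(|z-z'|+r+\vec l^{\;2}\big).\tag{3.4}$$

*Proof.* Let $u=R(x,z)\Omega_0\ne0$. Since $a_k\Omega_0=0$, (2.4) gives $\|a_ku\|_\infty\le2M\gamma\|u\|_\infty$. For $j\ne i_0$, the equation at $K=\emptyset$, together with (2.3) and (3.1), gives $|u_j(\emptyset)|\le(2/c)\gamma\|u\|_\infty$.

So all values of $u$ other than $u_{i_0}(\emptyset)$ are bounded by $2M\gamma\|u\|_\infty<\|u\|_\infty$. Hence $|u_{i_0}(\emptyset)|=\|u\|_\infty\neq0$. This proves that $f$ is well defined, and proves (3.2) for $\Psi$. The same argument applies to $\tilde\Psi$.

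The $\Omega_0$-component of $(H-z)\Psi(0,z)=f(0,z)\Omega_0$, together with (2.2) and (3.2), gives (3.3).

Finally, $H[x]-H=D(x)+e^{-2\theta}\,\vec l\cdot\vec P_f$. With $\tilde\Psi=\tilde\Psi(x,z')$ and $\Psi=\Psi(0,z)$, we obtain
$$\begin{aligned}f(x,z')-f(0,z)&=\langle\tilde\Psi,(H[x]-z')\Psi\rangle-\langle\tilde\Psi,(H-z)\Psi\rangle\\&=\big(z-z'+D(x)\big)\langle\tilde\Psi,\Psi\rangle+e^{-2\theta}\,\vec l\cdot\langle\tilde\Psi,\vec P_f\Psi\rangle .\end{aligned}$$
Both $\Psi-\Omega_0$ and $\tilde\Psi-\Omega_0$ are orthogonal to $\Omega_0$, and $\vec P_f\Omega_0=0$. By (3.2), the last two inner products are $1+\mathcal O(\gamma^2)$ and $\mathcal O(\gamma^2)$, respectively. ∎

## 4. The Inductive Construction

We define
$$z_0=E_{i_0}-e^{-\theta}s_0,\qquad z_{n+1}=z_n+f(0,z_n)-e^{-\theta}s_{n+1}.\tag{4.1}$$
This aims at $f(0,z_n)\approx e^{-\theta}s_n$. The phase is chosen because
$$D(x)+e^{-\theta}s=D\big(x+(s,\vec0)\big),\tag{4.2}$$
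so that, by (2.1), the two terms cannot cancel.

**Proposition 4.1.** *If $\lambda_c$ is small enough, the sequence (4.1) is well defined, and for all $n\geq 0$:*

*(a) $|z_n-E_{i_0}|\le5s_0-3s_n\le c/2$;*

*(b) $m(z_n,s_n)\le M$;*

*(c) $|f(0,z_n)-e^{-\theta}s_n|\le\kappa s_n$.*

*Proof.* **The case $n=0$.** Property (a) is clear. By (2.1) and (4.2), $R_0=(T[x]-z_0)^{-1}$ multiplies by a function of modulus at most $[c(r+s_0+|K|)]^{-1}$. Therefore $\|WR_0\|=\mathcal O(\gamma)$ and, by (2.3), $\|R_0W\|_{L^\infty\to L^\infty}\le\gamma/(cs_0)$.

Take $\lambda_c$ so small that both norms are at most $1/2$. Then $H[x]-z_0$ is invertible, and on $L^\infty\subset\mathcal D$ its inverse is $(1+R_0W)^{-1}R_0$, of norm at most $2/[c(r+s_0)]$. The same holds for the adjoint. This gives (b), and (c) follows from (3.3).

**From $n$ to $n+1$.** Write $z=z_{n+1}$ and $s=s_{n+1}$. By (c),
$$|z_{n+1}-z_n|\le3\kappa s_n=3(s_n-s_{n+1})=\frac{s_n}{6M},\tag{4.3}$$
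which gives (a). By (b) and (2.5), the Neumann series $R(x,z)=\sum_{q\ge0}(z-z_n)^qR(x,z_n)^{q+1}$ converges, and $m(z,s)\le2M$. So $(z,s)$ is regular.

Now (3.4) and (4.1) give
$$f(x,z)=D(x)+e^{-\theta}s+\mathcal O(\gamma^2)\big(s+r+\vec l^{\;2}\big).$$
For $\lambda_c$ small, independently of $n$, this proves (c). With (2.1) and (4.2), it also proves
$$|f(x,z)|\ge\tfrac c2(r+s).\tag{4.4}$$

It remains to improve $2M$ to $M$. Let $u=R(x,z)\phi$ with $\|\phi\|_\infty\le1$. By (3.2) and (4.4),
$$|u_{i_0}(\emptyset)|=\frac{|\langle\tilde\Psi(x,z),\phi\rangle|}{|f(x,z)|}\le\frac{1+\mathcal O(\gamma)}{\frac c2(r+s)}\le\frac M{r+s}.$$
For $j\ne i_0$, the equation at $K=\emptyset$, together with (2.3) and (3.1), gives
$$|u_j(\emptyset)|\le\frac2{c(1+r)}\Big(1+\frac{2M\gamma}{r+s}\Big)\le\frac M{r+s}.$$
By Lemma 3.1, $\|u\|_\infty\le M/(r+s)$. The same argument applies to $R(x,z)^*$, and (b) follows. ∎

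## 5. Existence and Analyticity of the Resonances

### 5.1. The eigenvalue and its eigenvector

By (4.3), $z_n$ converges to a limit $z_\infty$, with $|z_\infty-z_n|\le3s_n$. Since $f(0,z_n)\to0$, (3.3) gives $z_\infty=E_{i_0}+\mathcal O(|\lambda|^2)$.

For $r>0$, Proposition 4.1(b) and (2.5) give $\|R(x,z_n)\|\le M/r$ for all $n$. Hence $R(x,z_\infty)$ exists, and
$$\|R(x,z_\infty)\|\le M/r.\tag{5.1}$$

**Lemma 5.1.** *The kernel of $H-z_\infty$ is spanned by one vector $\Psi_\theta$, with $\langle\Omega_0,\Psi_\theta\rangle=1$ and $\|\Psi_\theta-\Omega_0\|=\mathcal O(\gamma)$. Moreover, suppose that $v_n\in\mathcal D$ is bounded in $\mathcal H$, that $(H-z_\infty)v_n\to0$, and that $\langle\Omega_0,v_n\rangle\to b$. Then $v_n\to b\,\Psi_\theta$ weakly.*

*Proof.* Let $\chi$ lie in the kernel, with $\chi_{i_0}(\emptyset)=0$. By (2.4) and (5.1), $\|a_k\chi\|\le M\gamma\|\chi\|$. By (2.2) and (3.1), it follows that $|\chi_j(\emptyset)|=\mathcal O(\gamma^2)\|\chi\|$ for $j\ne i_0$. Thus
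$$\|\chi\|^2\le\sum_j|\chi_j(\emptyset)|^2+\int|w(k)|^2\|a_k\chi\|^2dk=\mathcal O(\gamma^2)\|\chi\|^2,$$
and $\chi=0$ if $\lambda_c$ is small. So an element of the kernel is determined by its $\Omega_0$-component.

The graph of $H$ is weakly closed, so every weak limit point of $(v_n)$ lies in the kernel. Each has $\Omega_0$-component $b$. Hence there is only one, and $(v_n)$ converges weakly.

This applies with $b=1$ to $v_n=\Psi(0,z_n)$, by (3.2) and because $(H-z_n)\Psi(0,z_n)=f(0,z_n)\Omega_0\to0$. The limit is the required vector $\Psi_\theta$. ∎

### 5.2. Analyticity and independence of $\theta$

If $z_n$ is holomorphic in $(\vec p,\lambda,\theta)$, then so are $R(0,z_n)$, $f(0,z_n)$, $\Psi(0,z_n)$ and $z_{n+1}$. By induction this holds for every $n$. The uniform limit $z_\infty$ is therefore holomorphic. The bounded weak limit $\Psi_\theta$ is weakly holomorphic by Vitali's theorem, hence holomorphic.

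Let $t$ be real and small. Then $\Gamma(t)^*\Psi_{\theta+t}$ is an eigenvector of $H_\theta(\vec p)$ with eigenvalue $z_\infty(\theta+t)$. Conjugating the parameters conjugates the sequence (4.1), so Lemma 5.1 also provides an eigenvector of $H_\theta(\vec p)^*$ with eigenvalue $\overline{z_\infty(\theta)}$. Both vectors equal $\Omega_0+\mathcal O(\gamma)$, so they are not orthogonal. This forces $z_\infty(\theta+t)=z_\infty(\theta)$, and hence $\partial_\theta z_\infty=0$.

By Lemma 5.1, $\Psi_{\theta+t}=\Gamma(t)\Psi_\theta$. This formula extends $\Psi_\theta$ holomorphically to all values of $\Re\theta$, and by unitary equivalence it still spans the kernel.

### 5.3. The ground state

Let $i_0=1$, $\theta=0$, and let $\vec p,\lambda$ be real. Then $H=H(\vec p)$ is self-adjoint and all $z_n$ are real. Since $T[0]\ge E_1>z_0$, we have
$$\|W(T[0]-z)^{-1}\|\le\|W(T[0]-z_0)^{-1}\|\le\tfrac12\qquad(z\le z_0).$$
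So $(-\infty,z_0]$ lies in the resolvent set of $H$. Because $\|R(0,z_n)\|\le M/s_n$, (4.3) shows that each segment from $z_n$ to $z_{n+1}$ does too. Hence $H$ has no spectrum below its non-degenerate eigenvalue $z_\infty$.

This proves Theorem 1.1 for $|\Im\theta|<\vartheta_1$, with $z^{(\infty)}_{i_0}=z_\infty$ and $\Psi_{i_0}=\Psi_\theta$. ∎

## Appendix A. Dilatation Angles Close to $\pi/4$

We show that a single $\lambda_c$ serves up to $\Im\theta=\pi/4$, where the dilated cutoff stops decaying.

Put $\rho=e^{-\theta}|k|$, and let $\omega\in \mathbb S^2\times\{1,2\}$ denote the direction $\vec\omega$ and helicity of $k$. Then
$$g(k)=i\lambda\rho\;\vec\epsilon(\omega)\cdot\vec d,\qquad w(k)^2dk=\rho\,\Lambda(\rho)^2\,d\rho\,d\omega,$$
$$D(x_K)=\mathsf D(K):=\sum_a\rho_a(1-\vec p\cdot\vec\omega_a)+\tfrac12\Big(\sum_a\rho_a\vec\omega_a\Big)^2 .$$
So $\theta$ enters only through the ray on which $\rho$ lies. On holomorphic functions we can bend this ray to recover decay, and then use the maximum principle again.

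Let $\delta=\min(c/50,\ \pi/4-\vartheta_0)$ and $\theta_\beta=i(\pi/4-\beta)$. We apply Sections 2–5 with $\vartheta_1=\pi/4-\delta/4$. From now on, $z_n$, $f$ and $\tilde\Psi$ refer to $\theta_*=\theta_{\delta/2}$.

### A.1. Complex configurations

A photon is now a pair $k=(\rho,\omega)$ with $\rho=te^{-\theta_\alpha}$, $t>0$ and $0<\alpha<\delta$. We set $|k|=t$ and $|K|=\sum_at_a$. Call $\beta\in(0,\delta)$ an *axis* of $K$ if
$$\sum_{k_a\in J}t_a\,|\alpha_a-\beta|<\delta\sqrt{|J|}\qquad\text{for every nonempty subconfiguration }J\text{ of }K.$$
Call $K$ *admissible* if it has an axis. We use three facts.

1. The axes of $K$ form an open interval. An axis of $K$ is also an axis of its subconfigurations and of all nearby configurations.
2. If $|K|\le1$, every $\beta\in(0,\delta)$ is an axis.
3. An axis $\beta$ of $K$ is an axis of $(k,K)$ whenever $|\alpha-\beta|\le\delta/(2\sqrt{|K|+t})$. This holds because $t/(2\sqrt{|K|+t})<\sqrt{|J|+t}-\sqrt{|J|}$ for every subconfiguration $J$.

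Let $K$ have axis $\beta$. Then $\mathsf D(K)=D_{\theta_\beta}(x+y)$, where
$$x=(r,\vec l\,)=\sum_at_a(1,\vec\omega_a),\qquad y=(y_0,\vec y\,)=\sum_at_a\big(e^{i(\alpha_a-\beta)}-1\big)(1,\vec\omega_a).\tag{A.1}$$
Here $|y_0|,|\vec y\,|\le\delta\min(r,\sqrt r)$, so $|\mathsf D(K)-D_{\theta_\beta}(x)|\le3\delta(r+\vec l^{\;2})$. Also, $3\delta\le c/10$ and $|e^{-\theta_\beta}-e^{-\theta_*}|\le\delta$. Since $c$ does not depend on $\vartheta_1$, (2.1) and (4.2) give
$$|E_j+\mathsf D(K)-z_0|\ge\tfrac c2(|K|+s_0)\quad\text{for all }j,\tag{A.2}$$
$$|E_j+\mathsf D(K)-z_n|\ge\tfrac c5(1+|K|)\quad\text{if }j\ne i_0\text{ or }|K|\ge1.\tag{A.3}$$

For admissible $Q$, let $X_Q$ be the Banach space of bounded symmetric Borel functions $u(K)\in\mathbb C^N$, defined whenever $(Q,K)$ is admissible and holomorphic in the $\rho_a$. Its norm is the supremum norm.

For $u\in X_Q$, define $(Wu)(K)$ by (2.2), integrating $\rho$ along $e^{-\theta_\beta}\mathbb R_+$, where $\beta$ is an axis of $(Q,K)$. By facts 1 and 3 and Cauchy's theorem, the result is independent of $\beta$ and holomorphic in the $\rho_a$.

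Put $L=1+|Q|+|K|$. By fact 3, the ray may be deformed into the curve
$$\alpha(t)=\beta+\frac{\delta/2-\beta}{\sqrt{L+t}}\ \ge\ \frac{\delta}{2\sqrt{L+t}} .$$
On this curve $|d\rho|\le2\,dt$ and $|\Lambda(\rho)|^2=e^{-t^2\sin(2\alpha)/\sigma^2}\le e^{-t^2\alpha/\sigma^2}$. Splitting the integral at $t=L$ gives
$$\int_0^\infty t^2\exp\Big(-\frac{\delta t^2}{2\sigma^2\sqrt{L+t}}\Big)\,dt=\mathcal O(L^{3/4}).$$
After enlarging the constant in the definition of $\gamma$, we conclude that
$$|(Wu)(K)|\le\gamma\,(1+|Q|+|K|)\,\|u\|_\infty.\tag{A.4}$$
Let $H_Q=H_{is}+\mathsf D(Q,\cdot\,)+W$, with domain $\{u\in X_Q:H_Qu\in X_Q\}$.

### A.2. The resolvent bound

**Lemma A.1.** *If $\lambda_c$ is small enough, then for all $n$ and all admissible $Q$, the inverse $R_Q(z_n)=(H_Q-z_n)^{-1}$ exists on $X_Q$ and has norm at most $3M/(|Q|+s_n)$.*

*Proof.* For $n=0$, use (A.2), (A.4) and a Neumann series, as in Proposition 4.1.

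Assume the claim for $n$, and write $z=z_{n+1}$, $s=s_{n+1}$ and $r=|Q|$. By (4.3) and a Neumann series, $R_Q(z)$ exists and has norm at most $6M/(r+s)$. Let $u=R_Q(z)\phi$ with $\|\phi\|_\infty\le1$. Whenever $(Q,k)$ is admissible, (2.2) gives
$$a_ku=R_{(Q,k)}(z)\big(a_k\phi+g(k)u\big).$$
Since $6M\gamma\le1$, the proof of Lemma 3.1 applies with $Q$ in place of $x$. It therefore suffices to show that $|u(\emptyset)|\le3M/(r+s)$.

If $j\ne i_0$ or $r\ge1$, then (A.3) and (A.4) give
$$|u_j(\emptyset)|\le\frac5c\Big(\frac1{1+r}+\frac{6M\gamma}{r+s}\Big)\le\frac{3M}{r+s}.$$

Now let $j=i_0$ and $r<1$. By facts 2 and 3, $\delta/2$ is an axis of $(Q,K)$ for every $K$ on the ray of $\theta_*$. Restricted to such $K$, the functions $u$ and $\phi$ are vectors in $L^\infty\subset\mathcal H$. At $\theta=\theta_*$ they satisfy
$$(H[x]-z)u=\phi-\Delta u,\qquad\Delta(K)=D(x+y+x_K)-D(x+x_K),$$
where $x,y$ are given by (A.1) for $Q$ and $\beta=\delta/2$.

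We have $|\Delta(K)|\le4\delta r(1+|K|)$. By (3.2), the $L^1$-norm of $(1+|K|)\tilde\Psi(x,z)$ is $1+\mathcal O(\gamma)\le2$. Pairing the equation with $\tilde\Psi(x,z)$ gives
$$|f(x,z)|\,|u_{i_0}(\emptyset)|\le2+8\delta r\,\frac{6M}{r+s}\le6 .$$
By (4.4), $|u_{i_0}(\emptyset)|\le12/[c(r+s)]=3M/(r+s)$. ∎

### A.3. End of the proof of Theorem 1.1

Let $\Sigma=\{|\Re\theta|<\frac12,\ \frac\pi4-\delta<\Im\theta<\frac\pi4\}$. For $\theta\in\Sigma$ and $u\in X_\emptyset$, let $J_\theta u\in\mathcal D$ be the vector represented, as in Section 2.2, by the restriction of $u$ to $\rho_a=e^{-\theta}|k_a|$. The map $J_\theta:X_\emptyset\to\mathcal H$ is locally bounded and holomorphic in $\theta$, by dominated convergence. On the domain of $H_\emptyset$ it satisfies $H_\theta(\vec p)J_\theta=J_\theta H_\emptyset$.

**Existence and analyticity.** By Lemma A.1 and Proposition 4.1(c), the sequence $u_n=f(0,z_n)R_\emptyset(z_n)\Omega_0$ is bounded in $X_\emptyset$. Each $u_n$ is holomorphic in $(\vec p,\lambda)$, being built from uniformly convergent Neumann series. Its $\Omega_0$-component is $1$, because $J_{\theta_*}u_n=\Psi(0,z_n)$. Furthermore, $(H_\theta(\vec p)-z_\infty)J_\theta u_n\to0$ for all $\theta\in\Sigma$.

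By Lemma 5.1, $J_\theta u_n\to\Psi_\theta$ weakly when $\Im\theta<\vartheta_1$. By Vitali's theorem, $J_\theta u_n$ converges weakly on all of $U\times\Sigma$. The limit is a holomorphic extension of $\Psi_\theta$. It has $\Omega_0$-component $1$ and lies in $\ker(H_\theta(\vec p)-z_\infty)$, since the graph is weakly closed.

**Non-degeneracy.** For $\phi\in X_\emptyset$, the sequence $v_n=(z_\infty-z_n)R_\emptyset(z_n)\phi$ is bounded. Pass to a subsequence along which its $\Omega_0$-component converges, say to $b$. The preceding argument shows that $J_\theta v_n\to b\,\Psi_\theta$ weakly for all $\theta\in\Sigma$. If $\chi\in\ker(H_\theta(\vec p)-z_\infty)^*$, then
$$\langle\chi,J_\theta\phi\rangle=\big\langle\chi,(H_\theta(\vec p)-z_n)J_\theta R_\emptyset(z_n)\phi\big\rangle=\langle\chi,J_\theta v_n\rangle\longrightarrow b\,\langle\chi,\Psi_\theta\rangle .$$

The space $J_\theta X_\emptyset$ is dense in $\mathcal H$. Indeed, $X_\emptyset$ contains $\psi_j\otimes h^{\otimes n}$ for every finite sum $h$ of functions $\varphi(\omega)e^{-\tau\rho}$, with $\varphi$ bounded and $\tau>0$. These $h$ are dense in $L^2(|w|^2dk)$, by the uniqueness theorem for Laplace transforms.

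Hence $\chi\perp\Psi_\theta$ implies $\chi=0$, and so $\dim\ker(H_\theta(\vec p)-z_\infty)^*\le1$. The mirror image of this appendix, with conjugated parameters, gives $\dim\ker(H_\theta(\vec p)-z_\infty)\le1$. For $i_0=1$ it also covers the lower edge of $S_1$.

Finally, the formula $\Psi_{\theta+t}=\Gamma(t)\Psi_\theta$ removes the restriction on $\Re\theta$, as in Section 5.2. ∎
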